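# Piezoelectric Quantum Sensor for Gigahertz Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring the population of a cold resonator with a qubit bounds any gravitational wave that drives it. Using an acoustic overtone at 5 GHz, Omahen et al. reached a strain amplitude of $h_0=5.5\times10^{-18}$. That sensitivity is limited by the cancellation of the drive between neighboring half wavelengths of sound. In this work, we show how to avoid the cancellation. A gravitational wave polarizes a piezoelectric crystal throughout its volume, and a microwave mode of the crystal can be phase matched to this polarization. We derive the drive strength, show that it is within 10% of the maximum for any standing mode, and bound the loss caused by sound emission. For 48 cm³ of quartz, the drive is $1.1\times10^{5}$ times that of the acoustic device, which corresponds to $h_0=5\times10^{-23}$ at equal lifetime and population. A 13 cm³ lithium niobate crystal, with the loss tangent reported at millikelvin temperatures, would deliver about 140 times the signal power of the CAPP-12T haloscope without a magnet. These results are calculated sensitivities, not new exclusion limits.

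---

Gravitational waves (GWs) at GHz frequencies would point to physics beyond the Standard Model [1]. High-overtone bulk acoustic wave resonators (HBARs) read out by superconducting qubits were proposed as detectors for this band [2], following earlier work with classical readout [3]. Omahen et al. [4] bounded the population of a 5 GHz HBAR mode by $6.7\times10^{-5}$ and inferred $h_0<5.5\times10^{-18}$. The strongest laboratory limit that we know of near this frequency uses a different effect, the conversion of GWs into photons in a magnetic field [5]. A re-analysis of data from the CAPP-12T axion haloscope reached $h_0\approx3.9\times10^{-21}$ at 5.311 GHz [6].

Each approach has a drawback. An HBAR works well with qubits, but its mode changes sign about 400 times across the crystal, so nearly all of the drive cancels. A haloscope mode varies on the scale of the GW wavelength, but the strong field is hard to combine with qubits and superconducting walls.

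Piezoelectricity avoids both problems. Weber pointed out that a GW polarizes a piezoelectric crystal, and that piezoelectric stresses need not reverse every half acoustic wavelength [7]. Dyson formulated the coupling of GWs to elastic stress [8]. Related recent ideas include GW absorption by THz optical phonons [9], conversion into X-rays in atomic fields [10], dielectric phase matching of magnetic conversion [11], and cavities driven by an axion-induced polarization [12]. To our knowledge, the piezoelectric drive of a microwave cavity mode by a GW has not been worked out.

In this work, we solve that problem for a phase-matched geometry, including the sound radiated by the crystal surfaces. The resulting coupling exceeds those of both detectors above. The work is theoretical, and its assumptions about device performance are listed in the End Matter.

## Proposed System and Procedure

The sensor is a rectangular single crystal of α-quartz or lithium niobate (LiNbO₃), with sides $L_x,L_y,L_z$ and volume $V$. A superconducting coating turns it into a filled microwave cavity. The threefold crystal axis lies along $z$. The $x$ direction is the crystallographic X axis for quartz and the Y axis for LiNbO₃.

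Let $\epsilon=\epsilon_r\epsilon_0$ be the clamped permittivity along $x$, and let $\lambda=2\pi/k=2\pi c/\omega$ be the GW wavelength. We choose

$$
L_y=\frac{\lambda}{2\sqrt{\epsilon_r-1}},\qquad L_z=\frac{m\lambda}{2},\qquad m=1,2,\dots \tag{1}
$$

The cavity then has a mode $E_x\propto\sin(\pi y/L_y)\sin(kz)$ whose frequency and axial wavenumber both equal those of the GW. For all numerical values we take $L_x=5$ cm, $m=2$, and the frequency of Ref. [4], $\omega/2\pi=5.0486$ GHz.

A transmon couples to this mode through a small port. With a resonant GW present, the Hamiltonian is

$$
\hat H/\hbar=\omega\hat a^\dagger\hat a+\tfrac12\omega_q\hat\sigma_z+g(\hat a^\dagger\hat\sigma_-+\hat a\hat\sigma_+)+2\Omega\cos(\omega t)(\hat a+\hat a^\dagger), \tag{2}
$$

where $\omega_q$ is the qubit frequency, $g$ the qubit coupling, and $\Omega$ the drive strength. This has the same form as for an HBAR, so the protocol of Ref. [4] applies. The qubit is reset, the excitation of the mode is swapped into it, and its population is measured. Qubit readout of a cavity has already been used in a dark matter search [13].

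To compare detectors, we define a conversion energy $U$ by

$$
\Omega=h_0\sqrt{\frac{\omega U}{8\hbar}} . \tag{3}
$$

It is independent of the losses and of the readout. A mode with energy decay rate $\Gamma$ acquires a steady population $4\Omega^2/\Gamma^2$. An upper bound $P\ll1$ on the population therefore excludes amplitudes above

$$
h_0=\Gamma\sqrt{\frac{2\hbar P}{\omega U}} . \tag{4}
$$

## Drive Strength and Losses

We begin with the acoustic case. For an odd overtone $n$ with waist $\mu$, in a plate of thickness $L$, density $\rho$ and sound speed $v$, the drive derived in Ref. [4] corresponds to

$$
U_{\rm HBAR}=\frac{4\mu^2\rho\,\omega^2L^3}{\pi^3n^4}=\frac{2\mathcal A\rho v^4}{\omega^2L},\qquad \mathcal A=2\pi\mu^2 . \tag{5}
$$

The parameters of that experiment give $U_{\rm HBAR}=1.16\ \mu$J. At fixed frequency, a thicker plate makes the coupling weaker.

The microwave mode behaves differently. Sound travels only about a micrometer per GW period, so a centimeter-sized crystal cannot relax the strain that the wave imposes. A plus-polarized wave traveling along $z$ produces the strains $S_{xx}=-S_{yy}=\tfrac12h_0\cos(kz-\omega t)$. These generate the polarization

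$$
\boldsymbol\Pi=\hat{\mathbf x}\,e_ph_0\cos(kz-\omega t),
$$

where $e_p$ is the piezoelectric constant $e_{11}$ of quartz or $e_{22}$ of LiNbO₃. Projecting onto the cavity mode gives our main result (Supplementary Information, Section B),

$$
\boxed{\,U=\frac{4}{\pi^2}\,\frac{e_p^2}{\epsilon}\,V\,} \tag{6}
$$

Corrections from elastic motion are suppressed by the ratio of the acoustic and microwave wavelengths, which is below $2\times10^{-4}$. The conversion energy grows with the full volume and contains no overtone number. It equals 14 kJ for quartz and 87 kJ for LiNbO₃.

This geometry is close to optimal. For the same crystal and incident wave, every standing mode of any enclosing cavity satisfies $U\le e_p^2V/2\epsilon$ (Section C). Equation (6) reaches $8/\pi^2$ of this bound, or 90% in drive amplitude.

Piezoelectricity also introduces a loss, because a microwave field launches sound from the crystal surface [14]. For any passive coating, we find

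$$
\Gamma_{\rm ac}\le\frac{2|\mathbf s|^2}{\epsilon\rho vL_x} . \tag{7}
$$

Here $s_i=e_{xxi}$ are components of the piezoelectric tensor, and $v$ is the lowest speed among the waves excited along $x$. The bound is $2.0\times10^3\ {\rm s^{-1}}$ for quartz, below the HBAR decay rate of $8.9\times10^3\ {\rm s^{-1}}$. For LiNbO₃ it is $1.1\times10^5\ {\rm s^{-1}}$. We use these upper values and collect all other losses in an effective loss tangent, so that $\Gamma=\Gamma_{\rm ac}+\omega\tan\delta$.

## Implications for Fundamental Physics

Table I lists the resulting sensitivities. It also gives the power that the mode delivers to a critically coupled output line,

$$
W=\frac{\omega^2h_0^2U}{8\Gamma}, \tag{8}
$$

which requires no assumption about the population.

**Table I. Existing detectors and calculated performance.** $W$ is evaluated at $h_0=10^{-20}$. Asterisks mark published experimental limits. The CAPP power and limit are those reported for its own amplifier readout, and do not refer to a value of $P$.

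| Detector | $U$ (J) | $\Gamma$ (s⁻¹) | $W$ (W) | $h_0$ for $P=6.7\times10^{-5}$ | $h_0$ for $P=10^{-3}$ |
|---|---|---|---|---|---|
| HBAR [4] | $1.2\times10^{-6}$ | $8.9\times10^3$ | $1.6\times10^{-30}$ | $5.5\times10^{-18}$ * | – |
| CAPP-12T [6] | $1.3\times10^{3}$ | – | $1.8\times10^{-23}$ | $3.9\times10^{-21}$ * | – |
| Quartz, $\tan\delta=2.2\times10^{-7}$ | $1.4\times10^4$ | $8.9\times10^3$ | $2.0\times10^{-20}$ | $5.0\times10^{-23}$ | $1.9\times10^{-22}$ |
| Quartz, $\tan\delta=10^{-6}$ | $1.4\times10^4$ | $3.4\times10^4$ | $5.4\times10^{-21}$ | $1.9\times10^{-22}$ | $7.2\times10^{-22}$ |
| Quartz, $\tan\delta=10^{-6}$, $e_p=0.07$ C/m² | $2.4\times10^3$ | $3.2\times10^4$ | $9.5\times10^{-22}$ | $4.4\times10^{-22}$ | $1.7\times10^{-21}$ |
| LiNbO₃, $\tan\delta=10^{-5}$ | $8.7\times10^4$ | $4.3\times10^5$ | $2.6\times10^{-21}$ | $9.7\times10^{-22}$ | $3.7\times10^{-21}$ |

### Comparison with Acoustic Sensors

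The first quartz entry keeps the frequency, lifetime and population of Ref. [4], and so isolates the gain of $1.1\times10^5$ in coupling. Its reach of $5\times10^{-23}$ also surpasses the one-year projections of that work, which are $1.8\times10^{-19}$ at GHz frequencies and $8.6\times10^{-22}$ at MHz frequencies. Even the least favorable entry improves on the measured HBAR bound by three orders of magnitude.

Size alone does not explain the gain. Spreading the HBAR mode over the largest face of our crystals would give only $U=0.8$ J by Eq. (5). The same formula gives a total of about 1.4 J for the array of $10^3$ optimized HBARs proposed in Ref. [2].

### Comparison with Magnetic Haloscopes

A haloscope with field $B$ and form factor $C$ has $U=CVB^2/\mu_0$ (Section D). At equal volume and form factor, the crystal therefore acts like a field

$$
B_{\rm eq}=e_p\sqrt{\mu_0/\epsilon}, \tag{9}
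$$

which is 31 T for quartz and 142 T for LiNbO₃. The two crystals have 11 and 68 times the conversion energy of CAPP-12T, in volumes about 30 and 100 times smaller. Since $U$ fixes the absorbed power integrated over frequency, this advantage does not come from a narrower line.

On resonance, the crystals in Table I deliver between 50 and 1100 times the peak CAPP signal. With equal receiver noise and integration time, they would reach strains 7 to 33 times smaller. The LiNbO₃ entry, with 140 times the power, uses the order of magnitude of the loss tangent measured at millikelvin temperatures and single-photon power [15]. The margin is wide: matching the CAPP power requires a quality factor $\omega/\Gamma$ of only about 530 for LiNbO₃ and 3200 for quartz.

## Outlook

We have shown that a phase-matched microwave mode removes the overtone suppression of a qubit-coupled crystal sensor, and that the added acoustic loss is small enough to preserve the gain. The improvement concerns GW sensitivity. We claim none for the population measurement of Ref. [4] or for its dark photon and collapse model bounds.

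Several extensions follow. First, increasing $L_x$ or $m$ raises $U$ linearly, at the cost of a narrower field of view. Second, on quartz, a coating one quarter of an acoustic wavelength thick cancels the sound emission at leading order (Section B.4). For aluminum this thickness is about 0.32 μm. Third, the detector networks and qubit-based readout proposed for magnetized cavities [16,17] could be applied to piezoelectric ones.

The sensor is narrowband, and a broad search would need tuning or many crystals. Plausible sources also remain hard to reach. For example, the black hole superradiance benchmark of Ref. [6] gives $h_0\approx10^{-22}$ at a distance of only one astronomical unit.

## Data availability

No experimental or simulated data were generated. All numerical values follow from the stated formulas and parameters.

## End Matter

*Material constants* – We use room-temperature piezoelectric constants and permittivities [18,19]. Cryogenic measurements on quartz indicate a smaller $e_{11}$ [20], so Table I includes a case with $e_p=0.07$ C/m². The LiNbO₃ power would stay above that of CAPP-12T even if its piezoelectric constants fell tenfold.

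*Losses* – The quartz loss tangents are assumptions. For LiNbO₃, we assume that the walls and the qubit port add little to the bulk loss. Its short lifetime calls for a faster swap than in Ref. [4], with $g/2\pi\gtrsim1$ MHz.

*Population* – The signal is stored as a photon, and a microwave mode is more exposed to stray radiation than a phonon mode. The value $P=6.7\times10^{-5}$ may therefore not carry over. We also list $P=10^{-3}$, slightly above the background measured in a qubit-coupled 6 GHz cavity [13].

*Scope of the comparison* – As in Ref. [4], we assume a resonant, monochromatic wave with the stated direction and polarization. The population bound of that work is a mean plus one standard deviation. The CAPP limit is at 90% confidence, covers 2 MHz, and includes Earth's rotation, so the peak power $W$ is the fairer basis for comparing with it. We compare only with laboratory detectors, and not with searches that use geomagnetic conversion [21].

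## Supplementary Information

### A. Device Parameters

**Table II. Parameters of the two crystals.** Material constants are rounded from Refs. [18,19]. The LiNbO₃ sound speed is a lower bound for all three polarizations along $x$.

| Parameter | Quartz | LiNbO₃ |
|---|---|---|
| $e_p$ (C/m²) | 0.171 | 2.5 |
| $\mathbf s$ (C/m²) | $(0.171,0,0)$ | $(2.5,0,3.7)$ |
| $\epsilon_r$ | 4.43 | 44 |
| $\rho$ (kg/m³) | 2650 | 4700 |
| $v$ (m/s) | 5750 | 3900 |
| $L_x\times L_y\times L_z$ (mm) | $50\times16.0\times59.4$ | $50\times4.53\times59.4$ |
| $V$ (cm³) | 47.6 | 13.4 |
| $e_p^2/\epsilon$ (GPa) | 0.745 | 16.0 |

### B. Sensitivity to Gravitational Waves

We first state the equations of a piezoelectric solid in a GW and project them onto one microwave mode. We then evaluate the direct drive and the effect of sound, and finally obtain the steady-state population.

#### B.1 Equations of motion

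We use transverse-traceless coordinates, in which free particles initially at rest keep their positions. If $\mathbf u$ is the coordinate displacement of the material, neighboring material points have the proper separation

$$
d\ell^2=(\delta_{ij}+\partial_iu_j+\partial_ju_i+h_{ij})\,dx^idx^j .
$$

The physical strain is therefore [8]

$$
S_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i)+\tfrac12h_{ij}. \tag{B1}
$$

By the equivalence principle, the usual constitutive relations hold locally:

$$
\sigma_{ij}=c_{ijkl}S_{kl}-e_{kij}E_k,\qquad D_i=\epsilon_{ij}E_j+e_{ijk}S_{jk}. \tag{B2}
$$

Their dispersion is negligible, since $\omega$ is far below the optical phonon frequencies.

The unperturbed crystal carries no stress and no macroscopic field. In LiNbO₃, the coating screens the spontaneous polarization, and $e_{ijk}$ is the proper tensor measured with electrodes. Every other appearance of $h_{ij}$, and any motion of the walls, multiplies a first-order quantity and can be dropped. For time dependence $\exp(-i\omega t)$, the equations are

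$$
-\rho\omega^2u_i=\partial_j\sigma_{ij},\qquad \nabla\times\nabla\times\mathbf E=\mu_0\omega^2\mathbf D, \tag{B3}
$$

with vanishing tangential $\mathbf E$ on the walls.

As a check, take $h_{ij}$ to be uniform and define $\xi_i=u_i+\tfrac12h_{ij}x_j$. Then $S_{ij}$ is the ordinary strain of $\boldsymbol\xi$, and $\rho\ddot\xi_i=\partial_j\sigma_{ij}+\tfrac12\rho\ddot h_{ij}x_j$. This is the tidal-force equation from which Ref. [4] starts.

#### B.2 The microwave mode

In the crystal, $0\le x_i\le L_i$, define

$$
\mathbf f=\hat{\mathbf x}f,\qquad f=\sin(\pi y/L_y)\sin(m\pi z/L_z),\qquad N=\int f^2dV=\frac V4 .
$$

This field is divergence-free and has no tangential component on any wall. Because $x$ is a principal axis of $\epsilon_{ij}$, it is an exact mode in the absence of piezoelectricity, with frequency given by

$$
\epsilon_r\omega_c^2/c^2=(\pi/L_y)^2+(m\pi/L_z)^2 .
$$

Equation (1) makes the right-hand side equal to $\epsilon_rk^2$, so $\omega_c=ck$. We take the mode to be spectrally isolated. Since $\omega_c$ does not depend on $L_x$, an accidental degeneracy can be removed by adjusting that length.

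We multiply the second of Eqs. (B3) by $\mathbf f$ and integrate by parts twice. The boundary terms vanish because $\mathbf f$ and $\mathbf E$ are both normal to the walls. For the amplitude $A=N^{-1}\int fE_x\,dV$, this gives the exact relation

$$
(\omega_c^2-\omega^2)\,\epsilon NA=\omega^2(J_h+J_u), \tag{B4}
$$

where

$$
J_h=\tfrac12\int f\,e_{xjk}h_{jk}\,dV,\qquad J_u=\int f\,e_{xjk}\,\partial_ju_k\,dV .
$$

#### B.3 Coupling to a gravitational wave

In our axes, the point groups of the two crystals give

$$
e_{xjk}S_{jk}=\begin{cases}e_{11}(S_{xx}-S_{yy})+2e_{14}S_{yz}&\text{quartz},\\ e_{22}(S_{xx}-S_{yy})+2e_{15}S_{xz}&\text{LiNbO}_3 .\end{cases} \tag{B5}
$$

For $h_{xx}=-h_{yy}=h_0\exp(ikz)$, both reduce to $\tfrac12e_{xjk}h_{jk}=e_ph_0\exp(ikz)$. The other two components of the induced polarization vanish. Using $kL_z=m\pi$, we have

$$
\int_0^{L_y}\sin\frac{\pi y}{L_y}\,dy=\frac{2L_y}{\pi},\qquad \int_0^{L_z}\sin(kz)\exp(ikz)\,dz=\frac{iL_z}{2},
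$$

and hence

$$
J_h=\frac{i}{\pi}\,e_ph_0V . \tag{B6}
$$

#### B.4 Sound emitted by the surfaces

An elastic body is never exactly in free fall [22], because its surfaces launch sound with a strain comparable to $h_0$. We must therefore evaluate $J_u$. We expand in $\zeta=v_{\max}/\omega\ell$, where $v_{\max}$ is the largest sound speed and $\ell=L_y/\pi$ is the shortest scale of the microwave field. For both crystals, $\zeta<2\times10^{-4}$.

Since $f$ vanishes on the four faces parallel to $x$, integration by parts gives

$$
J_u=\int dy\,dz\,f\,\mathbf s\cdot[\mathbf u(L_x)-\mathbf u(0)]-\int dV\,(\partial_jf)\,e_{xjk}u_k . \tag{B7}
$$

A slowly varying stress of size $\sigma_0$ produces two kinds of displacement. One is sound from the boundary, of amplitude $\sigma_0/\rho v\omega$. The other is a smooth bulk response of size $\sigma_0/\rho\omega^2\ell$, which is smaller by a factor $\zeta$.

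In the volume term of Eq. (B7), the sound oscillates against a smooth weight, so a further integration by parts gains a factor $\zeta$. Sound from the edges and the other faces oscillates along the $x$ faces and is suppressed in the same way. At leading order, only the waves launched normally from the two $x$ faces contribute.

Near $x=0$, the problem is one-dimensional. The condition $\nabla\cdot\mathbf D=0$ makes $D_x$ slowly varying, so $E_x=\bar E-\mathbf s\cdot\partial_x\mathbf u/\epsilon$ with $\bar E$ smooth. The traction $t_i=\sigma_{xi}$ at the wall becomes

$$
\mathbf t=M\,\partial_x\mathbf u-\mathbf s\bar E+\mathbf t_h,\qquad M_{il}=c_{xixl}+\frac{s_is_l}{\epsilon},\qquad (t_h)_i=\tfrac12c_{xikl}h_{kl}.
$$

The matrix $M$ is real and positive definite. Waves traveling into the crystal obey $M\partial_x\mathbf u=i\omega Z\mathbf u$, where $Z=(\rho M)^{1/2}$ has eigenvalues equal to $\rho$ times the sound speeds.

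A coating imposes $\mathbf t=-i\omega Z_s\mathbf u$. Passivity means $\mathrm{Re}(\mathbf w^\dagger Z_s\mathbf w)\ge0$ for all $\mathbf w$, and a free surface has $Z_s=0$. Combining these relations gives

$$
\mathbf u(0)=\frac{1}{i\omega}(Z+Z_s)^{-1}(\mathbf s\bar E-\mathbf t_h),\qquad \mathbf u(L_x)=-\mathbf u(0). \tag{B8}
$$

The term $\mathbf t_h$ displaces the surface by an amount of order $h_0v/\omega$. So do the GW stress in the coating and the nonresonant part of $\bar E$. By Eqs. (B6) and (B7), they change the drive by a fraction of order $v/\omega L_x\lesssim10^{-5}$, which we neglect.

The resonant part of the field is $\bar E=Af$. Inserting it into Eq. (B7) gives

$$
J_u=\frac{i\gamma}{\omega}\,\epsilon NA,\qquad \gamma=\frac{2}{\epsilon L_x}\,\mathbf s^T(Z+Z_s)^{-1}\mathbf s . \tag{B9}
$$

In Eq. (B4), this produces the damping rate $\Gamma_{\rm ac}=\mathrm{Re}\,\gamma$ and a small frequency shift.

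To bound $\gamma$, set $\mathbf w=(Z+Z_s)^{-1}\mathbf s$. Passivity implies

$$
\mathbf w^\dagger Z\mathbf w\le\mathrm{Re}\,[\mathbf w^\dagger(Z+Z_s)\mathbf w]\le|\mathbf s^T\mathbf w| .
$$

The Cauchy–Schwarz inequality gives $|\mathbf s^T\mathbf w|^2\le(\mathbf s^TZ^{-1}\mathbf s)(\mathbf w^\dagger Z\mathbf w)$. Together, these yield

$$
|\mathbf s^T\mathbf w|\le\mathbf s^TZ^{-1}\mathbf s\le\frac{|\mathbf s|^2}{\rho v},
$$

which proves Eq. (7).

In quartz, only the pure longitudinal wave is excited. A lossless film of impedance $Z_f$, thickness $d$ and acoustic wavenumber $q_f$ has $Z_s=-iZ_f\tan(q_fd)$. Hence $\gamma\to0$ at quarter-wave thickness.

Equation (B8) omits sound that returns from the opposite face. For free parallel faces, each acoustic polarization has the solution $u\propto\sin[q(x-L_x/2)]$, with $\mathrm{Im}\,q>0$ describing attenuation. Its contribution to $\gamma$ is then multiplied by

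$$
-i\tan(qL_x/2)=1+2\sum_{j\ge1}(-1)^j\exp(ijqL_x).
$$

The terms with $j\ge1$ are echoes, and they average to zero over the phase $qL_x$. We assume that the thickness varies across the face by many acoustic wavelengths, which dephases them. A wedge of 50 μm does this while changing the microwave geometry by one part in $10^3$.

#### B.5 Steady state

We absorb the frequency shift into $\omega_c$ and add the remaining losses. Equation (B4) becomes

$$
(\omega_c^2-\omega^2-i\omega\Gamma)A=\frac{\omega^2J_h}{\epsilon N}.
$$

On resonance, the stored energy $\tfrac12\epsilon N|A|^2$ corresponds to the photon number

$$
\bar n=\frac{\omega h_0^2U}{2\hbar\Gamma^2},\qquad U=\frac{|J_h|^2}{h_0^2\,\epsilon N}. \tag{B10}
$$

This equals $4\Omega^2/\Gamma^2$ with $\Omega$ from Eq. (3). Substituting Eq. (B6) and $N=V/4$ proves Eq. (6).

A classical drive displaces a linear quantum mode, so $\bar n$ adds to the background occupation. The condition $\bar n\le P$ then gives Eq. (4). An output line with coupling rate $\Gamma_e$ receives the power $4\hbar\omega\Omega^2\Gamma_e/(\Gamma+\Gamma_e)^2$. Its maximum, at $\Gamma_e=\Gamma$, is Eq. (8).

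### C. Optimality and Angular Response

Place the same crystal in any cavity with no other piezoelectric material, and let $\mathbf F$ be a real mode function. The projection of Section B gives

$$
U=\frac{e_p^2\left|\int_VF_x\exp(ikz)\,dV\right|^2}{\int F_i\epsilon_{ij}F_j\,dV}.
$$

The denominator is at least $\epsilon\int_VF_x^2\,dV$. For a suitable phase $\phi$, the modulus in the numerator equals $\int_VF_x\cos(kz-\phi)\,dV$. Since $kL_z=m\pi$, we have $\int_V\cos^2(kz-\phi)\,dV=V/2$ for every $\phi$. The Cauchy–Schwarz inequality then gives $U\le e_p^2V/2\epsilon$.

For our rectangular cavity and a general wave $h_{jk}=h_0\hat h_{jk}\exp(i\mathbf k\cdot\mathbf x)$, Eq. (B10) gives

$$
U=\frac{L_x^2}{\epsilon V}\left|e_{xjk}\hat h_{jk}\;\frac{\sin(k_xL_x/2)}{k_xL_x/2}\;I_1(k_y,L_y)\,I_m(k_z,L_z)\right|^2,
$$

where

$$
I_p(\kappa,L)=\int_0^L\sin\frac{p\pi s}{L}\exp(i\kappa s)\,ds=\frac{p\pi}{L}\,\frac{1-(-1)^p\exp(i\kappa L)}{(p\pi/L)^2-\kappa^2}.
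$$

No side of either crystal exceeds $\lambda$, so the main lobe is tens of degrees wide.

### D. Reference Detectors

Reference [4] finds $|\Omega|=h_0(\mu/n^2)\sqrt{\rho\omega^3L^3/2\hbar\pi^3}$. Combining this with Eq. (3) and $n=\omega L/\pi v$ gives Eq. (5). The formula holds for odd $n$, and we follow that work in evaluating it at the nominal value $n=404$, which is uncertain by $\pm13$. With $\mu=27\ \mu$m, $L=435\ \mu$m, $\rho=3980$ kg/m³ and $1/\Gamma=112\ \mu$s, Eq. (4) reproduces the published $h_0=5.5\times10^{-18}$.

For the array of Ref. [2], we evaluate Eq. (5) with $\mathcal A=\pi(400\ \mu{\rm m})^2$ and $L=40\ \mu$m, and multiply by $10^3$.

Reference [6] writes the converted power as $\omega h_0^2B^2QCV/2\mu_0$, where $Q=\omega/\Gamma$. Equating this to $\hbar\omega\Gamma\bar n$ identifies $U=CVB^2/\mu_0$. Its peak values $B=9.8$ T (volume rms), $C=0.012$ and $V=1.4$ L give $U=1.3$ kJ. The same work quotes a maximum extracted power of $1.83\times10^{-23}$ W at $h_0=10^{-20}$, which is the entry in Table I.
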